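\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title{The Aharoni--Korman conjecture fails in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aharoni and Korman conjectured that every poset with no infinite antichain has a partition into antichains and a chain meeting all of them, and more generally that a similar statement holds for $k$ disjoint chains.
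Hollom disproved the case $k=1$ with a countable poset, whose order dimension is infinite.
We construct a countable poset of dimension $3$ for which the conjecture fails for every $k$.
This is best possible, since the conjecture holds in dimension $2$.
We also show that the case $k=1$ defines a complete analytic property of countable posets of dimension $3$.
\end{abstract}

\maketitle

\section{Introduction}

A poset with no infinite antichain is called an \emph{FAC poset}.
In 1992, Aharoni and Korman proposed the following min--max statement for these posets.
As in the theorem from which it arose (Theorem~\ref{thm:gk} below), the chains are understood to be disjoint.

\begin{conjecture}[\cite{AK}, Conjecture 4.1]\label{conj:ak}
For every FAC poset $P$ and every positive integer $k$, there are disjoint chains $C_1,\dots,C_k$ and a partition of $P$ into antichains such that each part $A$ meets $\min(|A|,k)$ of the chains.
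\end{conjecture}

Hollom \cite{Hol} showed that the case $k=1$ is false for a certain countable poset.
The conjecture is nevertheless true for several natural classes, and one would like to know how restricted a counterexample can be.
We answer this question for order dimension.
Hollom's poset does not embed in any product of finitely many chains (see Section~\ref{subsec:known}).
Our main result is that three chains are enough, even if the conjecture is to fail for all $k$ at once.

\begin{theorem}\label{thm:main}
There is a countable FAC poset of dimension $3$ with the following properties.
\begin{enumerate}
\item Conjecture~\ref{conj:ak} fails for it for every positive integer $k$.
\item For every chain $C$ and every positive integer $m$, there is a chain $D$ such that $C\setminus D$ is finite and $|D\setminus C|>m\,|C\setminus D|$.
\end{enumerate}
\end{theorem}

The cardinality cannot be lowered, as the conjecture holds for finite posets.
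Neither can the dimension, by the following quick consequence of known results.

\begin{proposition}\label{prop:two}
Conjecture~\ref{conj:ak} holds, for every $k$, for all FAC posets of dimension at most $2$.
\end{proposition}

Thus, for each $k$, the least dimension of a counterexample is exactly $3$.
Our construction also shows that, in this dimension, the counterexamples have no simple description.
Here the subsets of a countable set $U$ are identified with the points of the Cantor space $2^U$.

\begin{theorem}\label{thm:analytic}
There is a countable FAC poset $U$ of dimension $3$ such that the family of subposets of $U$ satisfying the case $k=1$ of Conjecture~\ref{conj:ak} is complete analytic.
\end{theorem}

In particular, this family is not co-analytic.
It therefore cannot be characterised by a Borel condition, or by the absence of a subset with some Borel property.

\subsection{Terminology and notation}

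We write $\NN=\{0,1,2,\dots\}$.
The \emph{dimension} of a poset is the least number of linear orders on its ground set whose intersection is the given order \cite{DM}.
In the \emph{linear sum} $P_1\oplus P_2\oplus\cdots$, each $P_i$ keeps its order and lies entirely below $P_{i+1}$.
To \emph{replace} a point $p$ by a poset is to substitute for $p$ a copy of that poset, called the \emph{fibre} of $p$, whose points all compare with the rest as $p$ did.

We use three standard facts.
First, a subset of a product of three chains has dimension at most $3$: order it lexicographically, starting from each coordinate in turn.
Second, the class of FAC posets of dimension at most $3$ is closed under linear sums, and under replacing points by finite chains or finite antichains.
For the latter, list each fibre consecutively in all three linear orders, reversing it in one of them if it is an antichain.
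Third, a product of finitely many well-ordered sets is FAC, by Ramsey's theorem.

The following term is taken from \cite{Hol}.

\begin{definition}
A chain $C$ in a poset $P$ is a \emph{spine} if $P$ has a partition into antichains each of which meets $C$.
\end{definition}

\subsection{Known results}\label{subsec:known}

Conjecture~\ref{conj:ak} is obtained by exchanging chains and antichains in the following infinite form of the Greene--Kleitman theorem.

\begin{theorem}[\cite{AK}, Theorem 3.1]\label{thm:gk}
If a poset has no infinite chain and $k$ is a positive integer, then there are $k$ disjoint antichains and a partition of the poset into chains such that each part $C$ meets $\min(|C|,k)$ of the antichains.
\end{theorem}

In dimension $2$ this exchange is carried out by the conjugate order of Dushnik and Miller \cite{DM}.
We claim no novelty for the resulting deduction.

\begin{proof}[Proof of Proposition~\ref{prop:two}]
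Let the order of $P$ be the intersection of the linear orders $<_1$ and $<_2$, and put $p\prec q$ if $p<_1q$ and $q<_2p$.
Then $\prec$ is a partial order whose chains are the antichains of $P$, and whose antichains are the chains of $P$.
It has no infinite chain, so Theorem~\ref{thm:gk} applies to it.
\end{proof}

Other work on the conjecture has concentrated on $k=1$.
Spines exist in FAC posets of width $2$ \cite{AK}, in those with no infinite interval \cite{DG}, and in those which are $N$-free or have a locally finite incomparability graph \cite{Zag}.
More recently, Hollom \cite{Hol2} proved that they exist in all countable FAC posets with no saturated chain which is, up to reversal, an $\omega$-indexed sum of infinite co-well-founded chains.
Related conjectures on graphs and hypergraphs were disproved by Hollom and Randall Shaw \cite{HR}.

The closest earlier result is the counterexample of \cite[Example 2.1]{Hol}.
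It consists of a descending sequence of levels, each a copy of $\NN^2$.
A point $(x,y)$ of one level lies below a point $(u,v)$ of the level above exactly when $\min\{x,y\}<\min\{u,v\}$ or $x+y\le 2(u+v)$.
For $1\le i\le d$, take $a_i=(i,6d-3i+1)$ in the lower level and $b_i=(i,3d-2i)$ in the upper one.
Then $a_i<b_j$ if and only if $i\ne j$.
No linear extension puts $b_i$ before $a_i$ for two different values of $i$, so the dimension is at least $d$ for every $d$.
We keep from \cite{Hol} the idea of a descending sequence of levels along which a spine would produce an infinite descent.
The levels themselves, and the way the descent is forced, are different.

A chain $C$ is \emph{strongly maximal} if $|D\setminus C|\le|C\setminus D|$ for every chain $D$.
The next observation is noted in \cite{Hol}.

\begin{observation}\label{obs:smc}
Every spine is strongly maximal.
\end{observation}

Indeed, the part containing a point of $D\setminus C$ also contains a point of $C$, which cannot lie in $D$, and different points of $D$ lie in different parts.

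By Theorem~\ref{thm:main}(ii), our poset has no strongly maximal chain.
We point out that this contradicts \cite[Conjecture 3.2]{Hol}, and also the statement, quoted there from an earlier preprint, that countable FAC posets always have such a chain.
Nothing below depends on that preprint.

\section{Proof of main results}

The construction has two stages.
We first build a set $E$ of points in a product of three chains, and determine when it has what we call a kernel.
We then turn each point of $E$ into an infinite chain, in such a way that the resulting poset has a spine exactly when $E$ has a kernel.
Both stages depend on the following data.

\begin{definition}
A \emph{tower} is a sequence $W=(W_0,W_1,\dots)$ of non-empty countable well-ordered sets, with non-decreasing maps $W_{n+1}\to W_n$, all denoted by $f$, such that for every $v\in W_n$ some $u\in W_{n+1}$ has $f(u)>v$.
A \emph{branch} is a sequence of elements $u_n\in W_n$ with $f(u_{n+1})=u_n$ for all $n$.
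\end{definition}

For Theorem~\ref{thm:main} we need only the \emph{basic tower}, in which $W_n=\NN$ and $f(u)=u+1$.
It has no branch.

\begin{example}\label{ex:E}
Given a tower, let $E_0=W_0$ and $E_{n+1}=W_{n+1}\times E_n$, ordered lexicographically.
Each $E_n$ is well-ordered, and we write $<$ for its order.
The \emph{column} $c(e)\in W_n$ of $e\in E_n$ is its first entry, with $c(e)=e$ when $n=0$.
For $s\in E_n$ and $u\in W_{n+1}$, define two elements of the lexicographically ordered set $W_n\times\{0,1\}\times E_n$ by
\[
\alpha(s)=(c(s),1,s),\qquad \beta(u,s)=\min\{\alpha(s),\,(f(u),0,s)\}.
\]

Let $E$ be the disjoint union of the \emph{levels} $E_n$ with $n\ge1$.
We give $e=(u,s)\in E_n$ three coordinates, whose subscripts are read modulo $3$:
\[
x_n(e)=(-n,\alpha(e)),\qquad x_{n+1}(e)=(-n,s),\qquad x_{n+2}(e)=(-n+1,\beta(e)).
\]
Values of the same coordinate are compared lexicographically.
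For three consecutive levels they have the following forms.
\[
\begin{array}{c|ccc}
 & x_n & x_{n+1} & x_{n+2}\\ \hline
E_n & (-n,\alpha) & (-n,s) & (-n+1,\beta)\\
E_{n+1} & (-n,\beta) & (-n-1,\alpha) & (-n-1,s)\\
E_{n+2} & (-n-2,s) & (-n-1,\beta) & (-n-2,\alpha)
\end{array}
\]
Whenever the first entries of two values agree, their second entries lie in the same well-ordered set, so the comparison makes sense.
Write $e\preceq e'$ if $x_i(e)\le x_i(e')$ for all three $i$, and $e\ll e'$ if $x_i(e)<x_i(e')$ for all three $i$.
\end{example}

Informally, consecutive levels overlap in just one coordinate.
In that coordinate, column $u$ of the lower level takes every value that the upper level takes in its columns before $f(u)$, and it stays below the columns from $f(u)$ onwards.
We record this, with the other properties that we need.

\begin{observation}\label{obs:E}
The following hold for all $n\ge1$.
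\begin{enumerate}
\item If $e\in E_m$ and $s\in E_n$ with $m\ge n+2$, then $e\ll s$.
\item If $e\in E_{n+1}$ and $s\in E_n$, then $e$ is strictly below $s$ in the coordinates $x_{n+1}$ and $x_{n+2}$. Hence $e\ll s$ if and only if $\beta(e)<\alpha(s)$.
\item If $e\in E_{n+1}$ and $s\in E_n$ satisfy $f(c(e))\le c(s)$, then $e\ll s$.
\item If $s\in E_n$ and $u\in W_{n+1}$ satisfy $f(u)>c(s)$, then $\beta(u,s)=\alpha(s)$. Hence $(u,s)\preceq s$, but $(u,s)\not\ll s$.
\item Within $E_n$, if $s<t$ then $(u,s)\ll(u,t)$.
\item Within $E_n$, if $u<v$ then $(u,s)\preceq(v,s)$, but $(u,s)\not\ll(v,s)$. Moreover, $(u,s)\ll(v,t)$ implies $s<t$.
\end{enumerate}
\end{observation}

\begin{proof}
Parts (i) and (ii) follow by comparing first entries.
In (iii), the first two entries of $\beta(e)$ are lexicographically at most $(f(c(e)),0)$, which is less than $(c(s),1)$.
In (iv), we have $\alpha(s)<(f(u),0,s)$.
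The map $\alpha$ is strictly increasing, so $\beta(u,s)$ is strictly increasing in $s$ and non-decreasing in $u$.
Together with $x_{n+1}(u,s)=(-n,s)$, this gives (v) and (vi).
\end{proof}

Distinct points of $E$ have distinct triples of coordinates, by (i), (ii) and the injectivity of $\alpha$.
Thus $\preceq$ is a partial order.
The name in the next definition is borrowed from the theory of digraphs.

\begin{definition}
A point $g\in E$ \emph{blocks} $e\in E$ if neither $g\ll e$ nor $e\preceq g$.
A set $K\subseteq E$ is a \emph{kernel} if any two distinct points of $K$ are comparable under $\ll$, and every point of $E\setminus K$ is blocked by a point of $K$.
\end{definition}

\begin{lemma}\label{lem:kernel}
The set $E$ has a kernel if and only if the tower has a branch.
\end{lemma}

\begin{proof}
Roman numerals refer to Observation~\ref{obs:E}.
Given a branch $(u_n)$, let $K$ consist of column $u_n$ of $E_n$, for every $n\ge1$.
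By (i), (iii) and (v), distinct points of $K$ are comparable under $\ll$.
Let $e=(v,s)\in E_n\setminus K$.
If $v>u_n$, then $(u_n,s)$ blocks $e$, by (vi).
If $v<u_n=f(u_{n+1})$, then $(u_{n+1},e)$ blocks $e$, by (iv).
So $K$ is a kernel.

Conversely, let $K$ be a kernel, and put $K_n=K\cap E_n$.
Note that $K\neq\varnothing$.
By (i) and (ii), every point of $K_m$ is $\ll$ every point of $K_n$ when $m>n$.
On $K_n$ the order $\ll$ agrees with $<$, since $\alpha$ is increasing.
In each of the following three steps, we obtain a contradiction by finding a point outside $K$ which is not blocked.

\smallskip
\emph{Step 1: each $K_n$ lies in a single column.}
Suppose not.
Let $u$ be the least column meeting $K_n$, let $(v,t)$ be the least point of $K_n$ with $v>u$, and put $e=(u,t)$.
By (vi), we have $e\preceq(v,t)$ and $e\notin K$.
The points of $K$ from $(v,t)$ upwards therefore do not block $e$.
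The remaining points of $K_n$ have the form $(u,s)$ with $s<t$, by (vi), and so are $\ll e$, by (v).
There is at least one such point, so every point of $K_m$ with $m>n$ is also $\ll e$.
Thus $e$ is not blocked.

\smallskip
When $K_n\ne\varnothing$, write $u_n$ for its column.

\smallskip
\emph{Step 2: if $K_n\neq\varnothing$, then $K_{n+1}\ne\varnothing$ and $f(u_{n+1})\le u_n$.}
Suppose not, and let $s$ be the least point of $K_n$.
If $K_{n+1}\ne\varnothing$, put $u=u_{n+1}$.
If $K_{n+1}=\varnothing$, choose $u\in W_{n+1}$ so large that $f(u)>u_n$ and, in case $K_{n+2}\neq\varnothing$, also $u\ge f(u_{n+2})$.
In both cases $f(u)>c(s)$.
By (iv), the point $e=(u,s)$ satisfies $e\preceq s$ and $e\notin K$.
So no point of $K_m$ with $m\le n$ blocks $e$.

It remains to see that every point of $K_m$ with $m>n$ is $\ll e$.
If $K_{n+1}=\varnothing$, this follows from (iii) for $m=n+2$, and from (i) for larger $m$.
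Otherwise, each $(u,t)\in K_{n+1}$ has $\beta(u,t)<\alpha(s)=\beta(u,s)$, by (ii) and (iv).
Hence $t<s$, and $(u,t)\ll e$ by (v).
The points of $K_m$ with $m>n+1$ are then also $\ll e$.

\smallskip
\emph{Step 3: if $K_n\ne\varnothing$, then $f(u_{n+1})=u_n$.}
Otherwise $v=f(u_{n+1})$ is less than $u_n$.
Let $(u_n,t)$ be the least point of $K_n$, and put $e=(v,t)\notin K$.
By (vi), we have $e\preceq g$ for every $g\in K_m$ with $m\le n$.
By (iii) and (i), we have $g\ll e$ for every $g\in K_m$ with $m>n$.
Thus $e$ is not blocked.

\smallskip
We conclude that $u_n$ is defined, and equals $f(u_{n+1})$, for all large $n$.
Applying $f$ repeatedly extends this sequence to a branch.
\end{proof}

We turn to the second stage of the construction.

\begin{example}\label{ex:P}
Fix an injection $\iota\colon E\to\NN$, and let
\[
Q=\{(e,h)\in E\times\NN : h\ge\iota(e)\}.
\]
We call $h$ the \emph{height} of $(e,h)$.
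Give $(e,h)$ the three coordinates $(x_i(e),h)$, each ordered lexicographically, and give $Q$ the product order.
Explicitly,
\begin{equation}\label{eq:order}
(e,h)\le(e',h')\quad\Longleftrightarrow\quad e\ll e',\ \text{ or }\ e\preceq e'\text{ and }h\le h'.
\end{equation}
Let $P(W)$ be obtained from $Q$ by replacing each point of height $h$ by a chain of $2^{h^2}$ points.
\end{example}

\begin{proposition}\label{prop:P}
For every tower $W$, the poset $P(W)$ is countable and FAC, and has dimension at most $3$.
If $W$ has a branch, then $P(W)$ has a spine.
If $W$ has no branch, then $P(W)$ has property (ii) of Theorem~\ref{thm:main}, and so has no spine.
\end{proposition}

We prove this in three lemmas.

\begin{lemma}\label{lem:fac}
The poset $P(W)$ is countable and FAC, and has dimension at most $3$.
\end{lemma}

\begin{proof}
It suffices to prove this for $Q$, which is a countable subset of a product of three chains.
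By Observation~\ref{obs:E}(i), an antichain of $Q$ involves at most two levels of $E$.
On any two levels, each of the three coordinates takes its values in a well-ordered set.
The antichain is therefore finite.
\end{proof}

The next proof uses a greedy extension of a partition, as in \cite{Hol2}.

\begin{lemma}\label{lem:spine}
If $E$ has a kernel, then $P(W)$ has a spine.
\end{lemma}

\begin{proof}
Let $K$ be a kernel, and let $C$ be the union of the fibres of all points $(g,h)\in Q$ with $g\in K$.
By \eqref{eq:order}, this is a chain.
Suppose that $(e,h)\in Q$ with $e\notin K$, and let $g\in K$ block $e$.
Then \eqref{eq:order} shows that $(e,h)$ is incomparable with every $(g,h')\in Q$ having $h'>h$.
So each point outside $C$ is incomparable with infinitely many points of $C$.
Enumerate the points outside $C$, and pair each in turn with an unused point of $C$ incomparable with it.
These pairs, with the remaining points of $C$ as singletons, form the required partition.
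\end{proof}

\begin{lemma}\label{lem:improve}
If $E$ has no kernel, then $P(W)$ has property (ii) of Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
Let $C$ be a chain of $P(W)$, and let $\overline C$ be the chain of those points of $Q$ whose fibres meet $C$.
Call $(e,h)\in Q$ \emph{good} if it is not in $\overline C$, but is comparable with every point of $\overline C$ of height at least $h$.
We claim that there are good points of arbitrarily large height.

Suppose instead that all good points have height less than $H$.
We show that
\[
K=\{e\in E:(e,h)\in\overline C\text{ for some }h\}
\]
is a kernel.
Let $(e,h_0)\in\overline C$ and $h\ge\max\{h_0,H\}$, and consider any $(g,h')\in\overline C$ with $h'\ge h$.
If $(g,h')\le(e,h_0)$, then $(g,h')\le(e,h)$.
Otherwise $(e,h_0)\le(g,h')$, so $e\preceq g$, and hence $(e,h)\le(g,h')$.
As $(e,h)$ is not good, it must lie in $\overline C$.

Thus, for distinct $e,g\in K$, the chain $\overline C$ contains $(e,h)$ and $(g,h')$ for all large $h$ and $h'$.
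By \eqref{eq:order} we may assume that $e\preceq g$, and then taking $h>h'$ gives $e\ll g$.
Next, suppose that some $e\in E\setminus K$ is not blocked by a point of $K$, and take $h\ge\max\{\iota(e),H\}$.
Every $(g,h')\in\overline C$ with $h'\ge h$ has $g\ll e$ or $e\preceq g$, and so is comparable with $(e,h)$.
This makes $(e,h)$ good, which is impossible.
Hence $K$ is a kernel, contrary to our hypothesis, and the claim is proved.

Now let $q$ be a good point of height $h\ge1$.
Form $D$ from $C$ by adding the fibre of $q$ and deleting the points incomparable with that fibre.
Then $D$ is a chain, and $|D\setminus C|=2^{h^2}$.
The deleted points lie in fibres of points of height less than $h$.
As $\iota$ is injective, $Q$ has at most $h^2$ such points, so
\[
|C\setminus D|\le h^2\,2^{(h-1)^2}=h^2\,2^{1-2h}\,|D\setminus C|.
\]
Taking $h$ large completes the proof.
\end{proof}

Proposition~\ref{prop:P} now follows from Lemmas~\ref{lem:kernel}, \ref{lem:fac}, \ref{lem:spine} and~\ref{lem:improve}, together with Observation~\ref{obs:smc}.
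It remains to deduce the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P=P(W)$, where $W$ is the basic tower.
Let $P_k$ be obtained from $P$ by replacing every point by an antichain of size $k$, and put
\[
P^+=P_1\oplus P_2\oplus P_3\oplus\cdots.
\]
This poset is countable and FAC, and has dimension at most $3$.
It has property (ii), since by Proposition~\ref{prop:P} any chain can be improved within the summand $P_1\cong P$.

To prove (i), suppose that disjoint chains $C_1,\dots,C_k$ and a partition of $P^+$ satisfy Conjecture~\ref{conj:ak}.
Choose one point from each fibre of $P_k$, as follows.
If the fibre meets $C_1$, choose its point in $C_1$.
Otherwise choose a point lying in none of the chains, which is possible because $C_2,\dots,C_k$ cover at most $k-1$ of its $k$ points.
The chosen points form a copy $P'$ of $P$, which contains $C_1\cap P_k$.

Let $A$ be a part which meets $P'$.
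As $A$ is an antichain, it is contained in $P_k$.
If $A$ misses $C_1$, then it has a point in none of the chains.
Since the chains are disjoint, $A$ then meets fewer than $|A|$ of them, and also fewer than $k$, which is a contradiction.
So every such part meets $C_1\cap P_k$.
This chain is therefore a spine of $P'$, contradicting Proposition~\ref{prop:P}.

Finally, the dimension of $P^+$ is exactly $3$, by (i) and Proposition~\ref{prop:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
A \emph{tree} is a set of finite sequences of natural numbers closed under taking initial segments.
The set of trees with an infinite branch is complete analytic \cite[Theorem 27.1]{Kec}.

Given a tree $T$, let $W^T_n$ be the linear sum of the lexicographically ordered set $T\cap\NN^n$ and a copy of $\NN$.
Let $f$ delete the last entry of a sequence in the first summand, and add $1$ to a number in the second.
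This defines a tower $W^T$.
No branch of $W^T$ uses the second summands, so $W^T$ has a branch if and only if $T$ has an infinite branch.

Let $U$ be the poset obtained from the tree of all finite sequences, and use the restriction of its injection $\iota$ for every other tree.
Then each $P(W^T)$ is a subposet of $U$.
Whether a given point of $U$ belongs to it depends only on whether finitely many given sequences belong to $T$, so the map $T\mapsto P(W^T)$ is continuous.
By Proposition~\ref{prop:P}, the poset $P(W^T)$ has a spine if and only if $T$ has an infinite branch.

The family of subposets with a spine is analytic, because being a chain and a partition of the required kind is a Borel condition.
It is therefore complete analytic.
The poset $U$ has dimension at most $3$ by Lemma~\ref{lem:fac}, and exactly $3$ by Proposition~\ref{prop:two}, as it has a subposet with no spine.
\end{proof}

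\section{Concluding remarks and open problems}

Theorem~\ref{thm:main} and Proposition~\ref{prop:two} determine the dimensions in which Conjecture~\ref{conj:ak} holds, for every $k$ and for countable as well as arbitrary posets.
Our examples have infinite width, so they do not bear on the question about posets of finite width raised in \cite[Question 3.1]{Hol}.

Two other restrictions seem natural.
Our posets lie in a product of three chains, but are not sublattices of it, and the proof does not appear to survive the addition of the missing meets.

\begin{question}
Does every FAC distributive lattice have a spine? In particular, does every FAC sublattice of a product of three chains have one?
\end{question}

One may also try to widen Proposition~\ref{prop:two}.
Every linear order is an interval order, so the following class contains the posets of dimension $2$.

\begin{question}
Does Conjecture~\ref{conj:ak} hold for FAC posets which are the intersection of two interval orders?
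\end{question}

\end{document}
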